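\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\X}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\inte}{int}

\title[Gaussian approximation for holes and islands]{Gaussian approximation for holes and islands in random point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60D05, 60F05, Secondary: 52A22, 52C10}
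\keywords{Empty triangle, empty simplex, hole, island, Stein's method, variance asymptotics, Steiner symmetrization.}

\begin{document}

\begin{abstract}
A $k$-hole of a finite set in $\R^d$ consists of $k$ of its points in convex position whose convex hull contains no further point of the set. For $n$ independent uniform points in a convex body, the expected number of holes has been studied since B\'ar\'any and F\"uredi (1987), and it is of order $n^d$ for each $k\ge d+1$. We determine the variance and the limit law for every $d\ge2$, every $k\ge d+1$ and every convex body. The variance is asymptotic to $\sigma^2n^{2d-1}$ with an explicit constant, which we prove to be strictly positive. The standardized count is within $\mathcal O(n^{-1/2})$ of a standard Gaussian in the Wasserstein and Kolmogorov distances. The same holds for $k$-islands, for simplices with a prescribed number of interior points, and for the total number of holes.
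\end{abstract}

\maketitle

\section{Introduction and main results}

A \emph{$k$-hole} of a finite set $P\subset\R^d$ is a set of $k$ points of $P$ that are the vertices of a convex polytope containing no other point of $P$. Erd\H os \cite{Erd78} asked whether every large planar set in general position has a $k$-hole. Horton \cite{Hor83} showed that this fails for $k=7$, and much work has since gone into finding how few holes a set of $n$ points can have. Random points entered the subject with B\'ar\'any and F\"uredi \cite{BF87}. They proved that $n$ independent uniform points in a convex body span on average $\mathcal O(n^d)$ \emph{empty simplices}, that is, $(d+1)$-holes. Every $n$-point set in general position spans at least $\binom{n-1}{d}$ of these, so random sets are extremal up to a constant factor.

The expectation is by now well understood. Valtr \cite{Val95} bounded the expected number of empty triangles by $2n^2$. Reitzner and Temesvari \cite{RT24} showed that this is asymptotically sharp for every planar convex body, and found the asymptotics for empty simplices in all dimensions. Planar $4$-holes were considered in \cite{FHM15}. Balko, Scheucher and Valtr \cite{BSV22,BSV23} proved that the expected number of $k$-holes has order $n^d$ for all $d$ and $k\ge d+1$, and that in the plane its leading constant does not depend on the body. They also treated \emph{$k$-islands}, for which convex position is not required. More recently, the asymptotic mean number of triangles with a given number of interior points was found in \cite{BDI26} for the square.

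Far less is known beyond the mean. There are results on extremes, such as the size of the largest hole \cite{BGS13} and the largest number of empty simplices sharing a face \cite{BMR13,RT24}. The work closest to ours is \cite{RT24}, where an inequality of Efron--Stein type is used to control the number of empty simplices at a single vertex. For the counts themselves, to our knowledge, neither the order of the variance nor the limit law has been determined, even for empty triangles in a square.

Here we solve both problems for all the counts above, in every dimension and with no regularity assumption on the convex body. There are two obstacles. First, a typical hole is a sliver with volume of order $1/n$ and diameter of order one, so the dependence is not local. Second, since the number of points is fixed, the leading term of the variance vanishes if the mean effect of a new point is asymptotically independent of its position. This does happen for the alternating sum of the planar hole counts, and excluding it for the counts themselves requires a geometric argument.

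\subsection{Notation}
We write $\#A$ for the cardinality of a set $A$, and $|A|$ for its Lebesgue measure in the ambient space. The Euclidean norm is $\|x\|$, the standard basis is $e_1,\dots,e_d$, and $\mathrm du$ is the surface measure on the unit sphere $\Sp$. The convex hull of a finite set $Z\subset\R^d$ is $[Z]$, and $v(Z)$ is its $d$-dimensional volume. A tuple of points is identified with the set of its entries when the order plays no role. A set in $\R^m$ is in \emph{general position} if any $m+1$ or fewer of its points are affinely independent. The $L^4$-norm of a random variable is $\|\cdot\|_4$. The letter $C$ denotes finite positive constants that may vary between occurrences. Outside Section~\ref{sec:stein} they may depend on $d$, on the body $K$ and on the weight $\varphi$ introduced next.

\subsection{Model and main results}
Fix $d\ge2$ and a convex body $K\subset\R^d$ with $|K|=1$. Let $U_1,U_2,\dots$ be independent and uniform in $K$, and put $\X_n:=\{U_1,\dots,U_n\}$.

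For an integer $b\ge0$, call a finite set \emph{$b$-convex} if all but at most $b$ of its points are vertices of its convex hull. This property passes to subsets. A \emph{weight} is a measurable function $\varphi$ from the finite subsets of $\R^d$ to $[-1,1]$ such that
\begin{enumerate}[(i)]
\item $\varphi$ is invariant under invertible affine maps;
\item for some $b$, we have $\varphi(Q)=0$ unless $Q$ is $b$-convex, is in general position and has at least $d+1$ points.
\end{enumerate}
A weight is \emph{positive} if $\varphi\ge0$ and, for some $k$, it is not almost everywhere zero on $(\R^d)^k$. A subset $Q$ of a finite set $P$ is an \emph{island} of $P$ if $[Q]\cap P=Q$. We study the weighted number of islands
\begin{equation}\label{eq:H}
H(P):=\sum_{Q\subseteq P}\varphi(Q)\,\one\{[Q]\cap P=Q\},\qquad H_n:=H(\X_n).
\end{equation}
Taking for $\varphi$ the appropriate indicator shows that each of the following is of the form $H_n$ with a positive weight:
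\begin{itemize}
\item the number of $k$-holes, and the number of $k$-islands, for any $k\ge d+1$;
\item the number of simplices with exactly $s$ interior points, for any $s\ge0$;
\item the total number of holes of all sizes $k\ge d+1$.
\end{itemize}
Our first result gives the mean and the variance. It is stated in terms of the rescaled mean effect of inserting a point at $x$,
\[
g_n(x):=n^{1-d}\,\E\big[H(\X_{n-1}\cup\{x\})-H(\X_{n-1})\big],\qquad x\in K.
\]

\begin{theorem}\label{thm:MV}
For every weight $\varphi$, the functions $g_n$ converge pointwise on $K$ to the continuous function $g$ given by \eqref{eq:g} below. As $n\to\infty$,
\begin{enumerate}[(a)]
\item
\[
n^{-d}\,\E H_n\longrightarrow\frac1d\int_Kg(x)\diff x,
\]
\item
\[
n^{-(2d-1)}\Var H_n\longrightarrow\sigma^2:=\int_Kg(x)^2\diff x-\Big(\int_Kg(x)\diff x\Big)^2,
\]
and $\sigma^2>0$ for every positive weight.
\end{enumerate}
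\end{theorem}

\noindent\emph{Remark.} The substance of the theorem is (b). Part (a) is a by-product, proved for empty simplices in \cite{RT24} and for planar $k$-holes in \cite{BSV23}. For empty triangles the constants take a simple form. For $d=2$ let
\begin{equation}\label{eq:alpha}
\alpha_x(s):=\big|\{z\in\R^2:\ x-sz\in K,\ x+(1-s)z\in K\}\big|,\qquad x\in K,\ s\in[0,1].
\end{equation}
We check at the end of Section~\ref{sec:mv} that in this case $\int_Kg=4$, which recovers $\E H_n\sim2n^2$, and that
\begin{equation}\label{eq:triangles}
\Var H_n\sim 4n^3\int_K\Big(\int_0^1\alpha_x(s)\big(1+2s\log s+2(1-s)\log(1-s)\big)\diff s\Big)^2\diff x .
\end{equation}

\medskip
Our second result measures the distance to a standard Gaussian variable $N$. For real random variables $X$ and $Y$, the Wasserstein distance $d_W(X,Y)$ is the supremum of $|\E f(X)-\E f(Y)|$ over $1$-Lipschitz functions $f$. The Kolmogorov distance $d_K(X,Y)$ is the same supremum over indicators of half-lines $(-\infty,z]$.

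\begin{theorem}\label{thm:CLT}
Let $\varphi$ be a positive weight or, more generally, any weight with $\sigma^2>0$. There are $C$ and $n_0$, depending only on $d$, $K$ and $\varphi$, such that for all $n\ge n_0$,
\[
\max\left\{d_W\left(\frac{H_n-\E H_n}{\sqrt{\Var H_n}},N\right),\,d_K\left(\frac{H_n-\E H_n}{\sqrt{\Var H_n}},N\right)\right\}\le\frac C{\sqrt n}.
\]
\end{theorem}

\noindent\emph{Remarks.}
\begin{enumerate}[(a)]
\item The rate is that of the classical Berry--Esseen theorem for $n$ independent summands. We do not prove a matching lower bound.
\item Signed weights can have $\sigma^2=0$. In the plane, give each $k$-hole the weight $(-1)^{k+1}$. Then $H(P)=\binom n2-n+1$ for every set $P$ of $n$ points in general position; see \cite{PRS06}.
\end{enumerate}

Both $H_n$ and $g$ are linear in $\varphi$, and a linear combination of weights is a multiple of a weight. We may therefore use the Cram\'er--Wold device, applying Theorem~\ref{thm:CLT} to combinations with $\sigma^2>0$ and Theorem~\ref{thm:MV}(b) to the others. This gives a joint limit law.

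\begin{corollary}
Let $H_n^{(1)},\dots,H_n^{(r)}$ and $g^{(1)},\dots,g^{(r)}$ correspond to any $r$ weights. Then the vector $n^{1/2-d}\big(H_n^{(i)}-\E H_n^{(i)}\big)_{i\le r}$ converges in distribution to a centred Gaussian vector with covariances $\Cov\big(g^{(i)}(U_1),g^{(j)}(U_1)\big)$.
\end{corollary}

Let us describe the main steps. Inserting a point affects only those islands whose convex hull contains it, and a hull of volume $v$ is empty with probability about $e^{-nv}$. We therefore measure dependence by integrals of such exponentials, with no reference to a radius of stabilization. This technique comes from the work on region-stabilization in \cite{BM22,Bha22}, where it is applied to empty axis-parallel boxes in a Poisson process. We use it to bound the size of the second-order difference at two points, instead of the probability that this difference is non-zero. The outcome is that one point changes $H_n$ by $\mathcal O(n^{d-1})$ in $L^4$, while two points $x,y$ interact by $\mathcal O(n^{d-2}/\|x-y\|)$.

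To prove $\sigma^2>0$, we show that $g$ is not constant near $\partial K$. For $d\ge3$, consider the midpoints of the chords of $K$ in a suitable direction. If they do not lie in a hyperplane, continuous Steiner symmetrization shows that $g$ is not constant on $\partial K$. If they do, the Brunn--Minkowski inequality shows that $g$ increases on moving inwards from a suitable boundary point. The plane needs a separate argument.

Section~\ref{sec:stein} contains a general Gaussian approximation bound. In Section~\ref{sec:mv} we compute $g$ and prove Theorem~\ref{thm:MV}. Section~\ref{sec:clt} supplies the moment estimates and the proof of Theorem~\ref{thm:CLT}.

\section{Bounds for functionals with small second-order differences}\label{sec:stein}

In this section, $H$ is any real function on the finite subsets of $K$ that is bounded and measurable on the sets of each fixed size, and constants $C$ are absolute. For distinct $x,y\notin P$ put
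\[
D_xH(P):=H(P\cup\{x\})-H(P),\qquad D_{x,y}H(P):=D_xH(P\cup\{y\})-D_xH(P).
\]
Fix $n\ge4$. We assume that there are $L,\Lambda>0$ and a symmetric measurable function $\omega:K^2\to[0,n]$ with the following properties.
\begin{enumerate}
\item[(A1)] \emph{Moments:} For $n-3\le m\le n-1$, every $A\subset K$ with $\#A\le2$, and all distinct $x,y\in K\setminus A$,
\[
\|D_xH(\X_m\cup A)\|_4\le L,\qquad\|D_{x,y}H(\X_m\cup A)\|_4\le\frac Ln\,\omega(x,y).
\]
\item[(A2)] \emph{Integrability:} $\int_K\omega(x,y)\diff x\le\Lambda$ for all $y\in K$.
\end{enumerate}

The next theorem is a variant of the resampling bounds of Chatterjee \cite{Cha08} and of Lachi\`eze-Rey and Peccati \cite{LP17}. The monotonicity argument for the Kolmogorov distance is due to Shao and Zhang \cite{SZ19}. We include a proof because we need part (b) to involve only the first moment of $\omega$. The second moment, which would enter van Zwet's bound for symmetric statistics \cite{vZ84}, is unbounded in our application when $d=2$.

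\begin{theorem}\label{thm:stein}
Assume (A1) and (A2). Let $s_n^2:=\Var H(\X_n)$ and $\bar D(x):=\E D_xH(\X_{n-1})$.
\begin{enumerate}[(a)]
\item We have $0\le s_n^2-n\Var\bar D(U_1)\le L^2\,\E\,\omega(U_1,U_2)^2$.
\item If $s_n>0$, then $F:=(H(\X_n)-\E H(\X_n))/s_n$ satisfies
\[
\max\{d_W(F,N),d_K(F,N)\}\le C\Big((1+\Lambda)\frac{L^2\sqrt n}{s_n^2}+\frac{L^3n}{s_n^3}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $H(\X_n)=\sum_{S\subseteq\{1,\dots,n\}}H_S$ be the orthogonal Hoeffding decomposition, and let $\E_i$ denote integration over $U_i$. We have $H_{\{i\}}=\bar D(U_i)-\E\bar D(U_i)$. Moreover,
\[
\sum_{S\supseteq\{1,2\}}H_S=(I-\E_1)(I-\E_2)H(\X_n)=(I-\E_1)(I-\E_2)D_{U_1,U_2}H(\{U_3,\dots,U_n\}).
\]
The operator $(I-\E_1)(I-\E_2)$ is an orthogonal projection. By symmetry and (A1), it follows that $\sum_{\#S\ge2}\E H_S^2\le\binom n2L^2n^{-2}\,\E\,\omega(U_1,U_2)^2$.

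(b) Let $(U_i')$ be an independent copy of $(U_i)$, and let $F^i$ be $F$ with $U_i$ replaced by $U_i'$. Put
\[
\Delta_i:=F-F^i,\quad M_i:=\E[\Delta_i\mid U_1,\dots,U_i,U_i'],\quad T:=\frac12\sum_{i=1}^nM_i\Delta_i,\quad T^*:=\frac12\sum_{i=1}^n|M_i|\Delta_i.
\]
The variables $\E[M_i\mid U_1,\dots,U_n]$ are the martingale differences of $F$. Exchanging $U_i$ and $U_i'$ exchanges $F$ and $F^i$, and reverses the signs of $M_i$ and $\Delta_i$. Hence $\E T^*=0$ and, for Lipschitz $f$,
\[
\E Ff(F)=\sum_i\E M_if(F)=\frac12\sum_i\E M_i\big(f(F)-f(F^i)\big).
\]
Taking $f(w)=w$ gives $\E T=1$. So if $|f'|\le1$, then
\begin{equation}\label{eq:stein}
|\E f'(F)-\E Ff(F)|\le\sqrt{\Var T}+\frac12\sum_i\E|M_i|\,\big|f(F)-f(F^i)-\Delta_if'(F)\big|.
\end{equation}

We use the standard properties of solutions of Stein's equation \cite[Lemmas~2.3 and 2.4]{CGS11}. For $d_W$ it suffices to bound the left side of \eqref{eq:stein} when $|f'|\le1$ and $|f''|\le2$. By (A1), $\|M_i\|_4\le\|\Delta_i\|_4\le2L/s_n$. Therefore
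\begin{equation}\label{eq:dW}
d_W(F,N)\le\sqrt{\Var T}+4nL^3/s_n^3.
\end{equation}
For $d_K$ take the bounded solution of $f'(w)-wf(w)=\one\{w\le z\}-\P\{N\le z\}$. It satisfies $|f'|\le1$, and $wf(w)$ is increasing and bounded in absolute value by one. Thus $G(w):=wf(w)+\one\{w>z\}$ is increasing, $|G|\le2$, and $|f'(w)-f'(w')|\le|G(w)-G(w')|$. Consequently
\[
\big|f(F)-f(F^i)-\Delta_if'(F)\big|\le\Delta_i\big(G(F)-G(F^i)\big).
\]
Exchanging $U_i$ and $U_i'$ once more, the last term of \eqref{eq:stein} is at most $2\,\E T^*G(F)$. Hence
\begin{equation}\label{eq:dK}
d_K(F,N)\le\sqrt{\Var T}+4\sqrt{\Var T^*}.
\end{equation}

It remains to bound the two variances. Let $B_i=M_i\Delta_i$ for all $i$, or $B_i=|M_i|\Delta_i$ for all $i$. A superscript $(j)$ indicates that $\zeta_j:=(U_j,U_j')$ is replaced by an independent copy $\tilde\zeta_j=(\tilde U_j,\tilde U_j')$. The Efron--Stein inequality gives
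\begin{equation}\label{eq:ES}
\Var\sum_iB_i\le\frac12\sum_j\E\Big(\sum_i|B_i-B_i^{(j)}|\Big)^2.
\end{equation}
Fix $j$. The term $i=j$ has second moment at most $CL^4/s_n^4$. For $i\ne j$,
\begin{equation}\label{eq:Bi}
|B_i-B_i^{(j)}|\le|M_i-M_i^{(j)}|\,|\Delta_i|+|M_i^{(j)}|\,|\Delta_i-\Delta_i^{(j)}|.
\end{equation}
Here $s_n\Delta_i$ is the difference of the two values $D_xH(\X_n\setminus\{U_i\})$ with $x\in\{U_i,U_i'\}$. Similarly, $s_n(\Delta_i-\Delta_i^{(j)})$ is a signed sum of the four values $D_{x,y}H(\X_n\setminus\{U_i,U_j\})$ with $x\in\{U_i,U_i'\}$ and $y\in\{U_j,\tilde U_j\}$. Let $\omega_{ij}$ be the sum of the four corresponding values $\omega(x,y)$.

Take $l\ne j$, possibly equal to $i$, and condition on $\zeta_i,\zeta_l,\zeta_j,\tilde\zeta_j$. This fixes at most two points of $\X_n\setminus\{U_i\}$. By (A1), the conditional $L^4$-norms of $\Delta_i$ and $\Delta_i-\Delta_i^{(j)}$ are at most $2L/s_n$ and $L\omega_{ij}/(ns_n)$, respectively. The same bounds hold for $M_i^{(j)}$ and $M_i-M_i^{(j)}$ by Jensen's inequality. Indeed, $M_i$ is the average of $\Delta_i$ over fresh copies of $U_{i+1},\dots,U_n$, and $M_i=M_i^{(j)}$ if $j>i$. The same argument applies with $i$ and $l$ interchanged. Now \eqref{eq:Bi} and H\"older's inequality give
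\[
\E|B_i-B_i^{(j)}|\,|B_l-B_l^{(j)}|\le\frac{CL^4}{n^2s_n^4}\,\E\,\omega_{ij}\omega_{lj}.
\]
By (A2), the last expectation is at most $16\Lambda^2$ if $i\ne l$. It is at most $16n\Lambda$ if $i=l$, since $\omega\le n$. Summing in \eqref{eq:ES}, both $\Var T$ and $\Var T^*$ are at most $C(1+\Lambda)^2L^4n/s_n^4$. With \eqref{eq:dW} and \eqref{eq:dK}, this proves (b).
\end{proof}

\section{Asymptotics of the mean and variance}\label{sec:mv}

From now on $H$ is given by \eqref{eq:H}, and $b$ is as in the definition of the weight $\varphi$.

\subsection{Mean}
All our upper bounds rest on one integral. For a set $Y\subset K$ of one or two points, $t\ge1$ and $m\ge0$, let
\[
I_m(Y,t):=\frac{t^m}{m!}\int_{K^m}\one\{z\text{ is $b$-convex}\}\,e^{-t\,v(z\cup Y)}\diff z,
\]
so that $I_0=1$. The device of singling out a simplex of maximal volume, used in the next proof and again afterwards, is taken from \cite{BSV22}.

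\begin{lemma}\label{lem:int}
For every $\eps>0$ there is $C_\eps<\infty$ such that, for all $m\ge0$, $t\ge1$ and distinct $x,y\in K$,
\[
I_m(\{x\},t)\le C_\eps\eps^m\,t^{d-1},\qquad I_m(\{x,y\},t)\le C_\eps\eps^m\,t^{d-2}\min\{t,\|x-y\|^{-1}\}.
\]
\end{lemma}

\begin{proof}
Let $\pi_l$ be the probability that $l$ independent uniform points in the unit cube, or equivalently in any parallelepiped, form a $b$-convex set. Cut the cube into $J^d$ congruent cubes. Those meeting the boundary of a given convex set have total volume at most $C/J$. A union bound over the family of these cubes and over $b$ exceptional points gives $\pi_l\le2^{J^d}l^b(C/J)^{l-b}$ for $l>b$. Since $J$ is arbitrary, $\pi_l$ decays faster than any exponential.

Translate so that $x=0$. If $Y=\{x\}$, put $r=d$, $\rho=1$ and $\Delta=|\det(z_1,\dots,z_r)|$. If $Y=\{x,y\}$, put $r=d-1$, $\rho=1/\|y\|$ and $\Delta=|\det(y,z_1,\dots,z_r)|$. As $I_m(\{x,y\},t)\le I_m(\{x\},t)$, it suffices to show in both cases that
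\begin{equation}\label{eq:goal}
I_m(Y,t)\le C_\eps\eps^m\rho\,t^{r-1}.
\end{equation}
This is clear for $m<r$, since $I_m\le t^m$ and $\rho$ is bounded below.

We first observe that
\begin{equation}\label{eq:det}
\big|\{(z_1,\dots,z_r)\in K^r:\Delta\le s\}\big|\le C\rho s,\qquad s>0.
\end{equation}
Indeed, $\rho\Delta$ is the absolute determinant of $r$ bounded vectors in $\R^r$, namely the $z_i$ or their projections on $y^\perp$. This is the product of the distances of each vector from the span of its predecessors. The condition $\Delta\le s$ confines the last vector to a slab whose width is $2\rho s$ divided by the first $r-1$ distances. These are distances from subspaces of codimension at least two, so their reciprocals have uniformly bounded integrals over a fixed ball. This gives \eqref{eq:det}.

Now let $m\ge r$, and let $V(s)$ be the measure of the set of $b$-convex $z\in K^m$ with $v(z\cup Y)\le s$. At the cost of a factor $m^r$, assume that $z_1,\dots,z_r$ maximize $\Delta$ among all $r$-tuples from $z$. Then $0<\Delta\le d!\,s$ outside a null set. For $i>r$ write $z_i=\beta_0y+\sum_{l\le r}\beta_lz_l$, omitting the first term if $Y=\{x\}$. Cramer's rule gives $|\beta_l|\le1$ for $1\le l\le r$, by maximality, and $|\beta_0|\Delta\le d!\,s$. So $z_{r+1},\dots,z_m$ lie in a parallelepiped of volume at most $2^dd!\,s$ determined by $Y$, $s$ and $z_1,\dots,z_r$. They also form a $b$-convex set. With \eqref{eq:det}, we get
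\[
V(s)\le Cm^r\pi_{m-r}(2^dd!\,s)^{m-r}\rho s\le C_\eps\eps^m\rho\,s^{m-r+1}.
\]
Inserting this in $I_m(Y,t)=\frac{t^m}{m!}\int_0^\infty te^{-ts}V(s)\diff s$ and using $(m-r+1)!\le m!$ proves \eqref{eq:goal}.
\end{proof}

To describe $g$, we separate the affine shape of an island from its position. For $k\ge d+1$, let $\mathcal S_k$ be the set of $q=(q_1,\dots,q_k)\in(\R^d)^k$ in general position such that $(q_1,\dots,q_{d+1})=(0,e_1,\dots,e_d)$ and this simplex has maximal volume among the simplices spanned by $q$. By Cramer's rule, $\mathcal S_k$ is bounded. We give it the Lebesgue measure $\mathrm dq$ of the last $k-d-1$ points, understood as a unit mass if $k=d+1$. On the disjoint union $\mathcal S$ of the sets $\mathcal S_k$, put
\[
\nu(\mathrm dq):=\frac{\varphi(q)\,v(q)^{d-k}}{(d+1)!}\diff q,\qquad k=\#q.
\]
For $u\in\Sp$, let $\mathcal L_u$ be the space of $d\times d$ matrices with all rows in $u^\perp$, with its $d(d-1)$-dimensional Lebesgue measure. For $x\in K$ and $w\in[q]$, let
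\[
\mu_x(q,u,w):=\big|\{B\in\mathcal L_u:\ x+B(q_l-w)\in K\text{ for all }l\}\big|.
\]
This measures the ways to flatten $q$ along $u$ and place the result in $K$ so that $w$ lands on $x$. Define
\begin{equation}\label{eq:g}
\begin{split}
g&:=g^+-g^-,\qquad g^+(x):=\int_{\mathcal S}\int_{\Sp}\sum_{i=1}^k\mu_x(q,u,q_i)\diff u\,\nu(\mathrm dq),\\
g^-(x)&:=\int_{\mathcal S}\int_{\Sp}\frac{k-d}{v(q)}\int_{[q]}\mu_x(q,u,w)\diff w\diff u\,\nu(\mathrm dq).
\end{split}
\end{equation}
The two terms account for the islands created and destroyed by inserting $x$.

\begin{lemma}\label{lem:limit}
The integrals in \eqref{eq:g} converge absolutely, and $g^+$ and $g^-$ are continuous on $K$. The functions $g_n$ are uniformly bounded and converge to $g$ pointwise on $K$. If $\Gamma$ is a closed half-space containing $x\in K$, then
\begin{equation}\label{eq:cap}
|g^-(x)|\le C\,|K\cap\Gamma|^{1-1/d}.
\end{equation}
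In particular, $g^-=0$ on $\partial K$.
\end{lemma}

\begin{proof}
By linearity we may assume $\varphi\ge0$. Counting the islands of size $k$ that are created or destroyed gives $g_n=\sum_k(g_{n,k}^+-g_{n,k}^-)$, where
\begin{align*}
g_{n,k}^+(x)&=n^{1-d}\binom{n-1}{k-1}\int_{K^{k-1}}\varphi(z\cup\{x\})\big(1-v(z\cup\{x\})\big)^{n-k}\diff z,\\
g_{n,k}^-(x)&=n^{1-d}\binom{n-1}{k}\int_{K^k}\varphi(z)\one\{x\in[z]\}\big(1-v(z)\big)^{n-k-1}\diff z,
\end{align*}
and a term is zero if its binomial coefficient is. These are at most $n^{1-d}e^kI_{k-1}(\{x\},n)$ and $n^{1-d}e^{k+1}I_k(\{x\},n)$. So Lemma~\ref{lem:int} gives
\begin{equation}\label{eq:dom}
g_{n,k}^\pm(x)\le C2^{-k}\qquad\text{for all }n,k,x.
\end{equation}
If $x\in[z]\cap\Gamma$, then some $z_i$ lies in $\Gamma$. Hence, again by Lemma~\ref{lem:int},
\[
\sum_kg_{n,k}^-(x)\le n^{2-d}\sum_ke^{k+1}\int_{K\cap\Gamma}I_{k-1}(\{x,y\},n)\diff y\le C\int_{K\cap\Gamma}\frac{\diff y}{\|x-y\|}\le C|K\cap\Gamma|^{1-1/d}.
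\]
The last step compares $K\cap\Gamma$ with the ball of equal volume centred at $x$. By these bounds, it suffices to show for fixed $k$ that $g_{n,k}^\pm$ converges to the contribution of $\mathcal S_k$ to $g^\pm$, and that this contribution is continuous.

Almost every $k$-tuple spans a unique simplex of maximal volume. So for symmetric $\psi\ge0$,
\begin{equation}\label{eq:shape}
\int_{(\R^d)^k}\psi(z)\diff z=\binom k{d+1}\int_{\mathcal S_k}\int_{\R^{d\times d}}\int_{\R^d}\psi(a+Aq)\,|\det A|^{k-d-1}\diff a\diff A\diff q.
\end{equation}
For $w\in[q]$ and integers $j,r\ge0$, put
\[
J_n^{j,r}(q,w):=\int_{\{A:\ x+A(q-w)\subset K\}}|\det A|^j\big(1-v(q)|\det A|\big)^{n-r}\diff A.
\]
Apply \eqref{eq:shape} to $\psi(z)=\sum_i\one\{z_i\in[0,1]^d\}\,\psi_0(x+z-z_i)$, where $\psi_0(z)=\varphi(z)(1-v(z))^{n-k}\one\{z\subset K\}$. This gives
\begin{equation}\label{eq:plus}
g_{n,k}^+(x)=\frac{n^{1-d}}k\binom{n-1}{k-1}\binom k{d+1}\int_{\mathcal S_k}\varphi(q)\sum_{i=1}^kJ_n^{k-d-1,k}(q,q_i)\diff q.
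\end{equation}
Applying \eqref{eq:shape} directly to $g_{n,k}^-$ and substituting $a=x-Aw$ gives
\begin{equation}\label{eq:minus}
g_{n,k}^-(x)=n^{1-d}\binom{n-1}{k}\binom k{d+1}\int_{\mathcal S_k}\varphi(q)\int_{[q]}J_n^{k-d,k+1}(q,w)\diff w\diff q.
\end{equation}

As in the treatment of simplices in \cite{RT24}, we pass to the limit with a Blaschke--Petkantschin formula. Its linear version \cite[Theorem~7.2.1]{SW08} states that, for $f\ge0$,
\[
\int_{(\R^d)^{d-1}}f=\frac12\int_{\Sp}\int_{(u^\perp)^{d-1}}f\,\nabla\diff u,
\]
where $\nabla$ is the volume of the parallelepiped spanned by the $d-1$ vectors. Apply it to the first $d-1$ rows of $A$, and write the last row as a vector in $u^\perp$ plus $su/(n\nabla)$ with $s\in\R$. Then $A=A_n:=B+\frac s{n\nabla}e_du^{\mathsf T}$ with $B\in\mathcal L_u$, and $|\det A|=|s|/n$. We obtain
\[
n^{j+1}J_n^{j,r}(q,w)=\frac12\int_{\Sp}\int_{\mathcal L_u}\int_\R|s|^j\Big(1-\frac{v(q)|s|}n\Big)^{n-r}\one\{x+A_n(q-w)\subset K\}\diff s\diff B\diff u.
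\]
Where the indicator is one, the columns of $A_n$ are differences of points of $K$. So $B$, which is the orthogonal projection of $A_n$ on $\mathcal L_u$, lies in a fixed bounded set. There we also have $v(q)|s|/n\le|K|=1$, and $v(q)\ge1/d!$, so the integrand is at most $e^r|s|^je^{-|s|/d!}$.

Suppose that $u$ is parallel to none of the non-zero vectors $q_l-w$, which holds for almost all $u$. Then each map $B\mapsto B(q_l-w)$ with $q_l\ne w$ is onto $\R^d$. So for almost all $B$, none of the corresponding points $x+B(q_l-w)$ lies on $\partial K$. The constraint with $q_l=w$, if there is one, always holds. Dominated convergence now gives
\[
n^{j+1}J_n^{j,r}(q,w)\longrightarrow\frac{j!}{v(q)^{j+1}}\int_{\Sp}\mu_x(q,u,w)\diff u,
\]
boundedly in $(q,w)$. For the same reasons, $\mu_x(q,u,w)$ is uniformly bounded, and for such $u$ it is continuous in $x\in K$. Finally, insert this limit in \eqref{eq:plus} and \eqref{eq:minus} and use $\binom k{d+1}(k-d-1)!/k!=1/(d+1)!$.
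\end{proof}

Since $\E H_n-\E H_{n-1}=n^{d-1}\int_Kg_n$, Lemma~\ref{lem:limit} and summation over $n$ prove Theorem~\ref{thm:MV}(a).

\subsection{Variance}
The main task is to show that $g$ is not constant when $\varphi$ is positive. In that case $\nu$ is non-negative, and it is non-zero by \eqref{eq:shape}.

Being the limit of $g_n$, the function $g$ moves with $K$ under rigid motions. We may therefore assume that $0\in\inte K$ and that $x_0:=-Re_d$, with $R>0$, is a point of $K$ farthest from the origin. For $0\le\delta\le R$ put $x_\delta:=x_0+\delta e_d$ and $\Gamma_\delta:=\{x:x\cdot e_d\le-R+\delta\}$. As $K$ lies in the ball of radius $R$ about the origin,
\begin{equation}\label{eq:ballcap}
|K\cap\Gamma_\delta|\le C\delta^{(d+1)/2}.
\end{equation}

Two geometric lemmas prepare the case $d\ge3$. The first is a strict form of the argument behind the rearrangement inequality of Brascamp, Lieb and Luttinger \cite{BLL74}.

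\begin{lemma}\label{lem:BM}
Let $m\ge2$, let $\ell_1,\dots,\ell_r$ be linear forms spanning the dual of $\R^m$, and let $c_l\in\R$ and $h_l>0$. Put
\[
P(s):=\{\xi\in\R^m:|\ell_l(\xi)-sc_l|\le h_l\text{ for all }l\}
\]
and $\gamma:=m|P(1)|^{1-1/m}\big(|P(0)|^{1/m}-|P(1)|^{1/m}\big)$. Then $\gamma\ge0$ and
\[
|P(1-\delta)|\ge|P(1)|+\gamma\delta,\qquad0\le\delta\le1.
\]
If $P(1)$ has interior points and no centre of symmetry, then $\gamma>0$.
\end{lemma}

\begin{proof}
We may assume $|P(1)|>0$. The Brunn--Minkowski inequality states that $|A+B|^{1/m}\ge|A|^{1/m}+|B|^{1/m}$ for convex bodies $A,B$, with equality only if they are homothetic \cite[Theorem~7.1.1]{Sch14}. Since $P(0)\supseteq\frac12(P(1)-P(1))$, it gives $|P(0)|\ge|P(1)|$, with strict inequality unless $-P(1)$ is a translate of $P(1)$. Since $P(1-\delta)\supseteq(1-\delta)P(1)+\delta P(0)$, it also gives
\[
|P(1-\delta)|\ge\big((1-\delta)|P(1)|^{1/m}+\delta|P(0)|^{1/m}\big)^m\ge|P(1)|+\gamma\delta.\qedhere
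\]
\end{proof}

\begin{lemma}\label{lem:proj}
Let $d\ge3$ and $q\in\mathcal S$, and let $\Pi_u$ be the orthogonal projection on $u^\perp$. For almost all $u$, the points $\Pi_uq_l$ are distinct and in general position in $u^\perp$. For all $u$ in a non-empty open set, $\Pi_u[q]$ has at least $d+1$ vertices.
\end{lemma}

\begin{proof}
The first assertion holds whenever $u$ is parallel to no hyperplane spanned by points of $q$. For the second, relabel so that $q_1,\dots,q_d$ span a facet of $[q]$. Let $u_0$ be the direction from $q_1$ to the centroid of $q_2,\dots,q_d$. Then $\Pi_{u_0}q_1$ is the centroid of $d-1\ge2$ distinct points of $\Pi_{u_0}[q]$, so it is not a vertex.

The outer normal of the facet is orthogonal to $u_0$, and arbitrarily close to it there are vectors $\ell$ such that $\ell\cdot z$ is maximized over $[q]$ only at $q_1$. So there are directions $u$ arbitrarily close to $u_0$ that are orthogonal to such an $\ell$. For these, $\Pi_uq_1$ is a vertex of $\Pi_u[q]$. In addition, for $u$ close to $u_0$, each of the at least $d$ vertices of $\Pi_{u_0}[q]$ has a vertex of $\Pi_u[q]$ close to it. This gives at least $d+1$ distinct vertices. The same observation shows that the number of vertices is lower semicontinuous in $u$, which completes the proof.
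\end{proof}

\begin{lemma}\label{lem:high}
If $d\ge3$ and $\varphi$ is positive, then $g$ is not constant on $K$.
\end{lemma}

\begin{proof}
Let $K'\subset\R^{d-1}$ be the projection of $K$ along $e_d$, and write
\[
K=\{(y,t)\in K'\times\R:\ |t-c(y)|\le h(y)\}.
\]
The functions $c$ and $h$ are bounded and measurable. On $\inte K'$, which contains $0$, they are continuous and $h>0$.

Fix $(q,u)$ for which the points $p_l:=\Pi_uq_l$ are distinct and in general position, and identify $u^\perp$ isometrically with $\R^{d-1}$. Call $(q,u)$ \emph{good} if, in addition, $[p]$ has at least $d+1$ vertices. By Lemma~\ref{lem:proj}, the good pairs have positive measure. Write $\mu_i(x):=\mu_x(q,u,q_i)$. A matrix in $\mathcal L_u$ amounts to a $(d-1)\times(d-1)$ matrix $B'$ together with a last row $\xi\in\R^{d-1}$. With $y_l:=y+B'(p_l-p_i)$, we therefore have
\begin{equation}\label{eq:fibre}
\mu_i(y,t)=\int_{\{B':\ y_l\in K'\ \forall l\}}\big|\{\xi:\ |t+\xi\cdot(p_l-p_i)-c(y_l)|\le h(y_l)\text{ for all }l\}\big|\diff B'.
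\end{equation}

\smallskip\noindent\emph{Case 1: $c$ is not affine on $\inte K'$.}
Let $y^\pm:=(y,c(y)\pm h(y))\in\partial K$ and
\[
\Theta(q,u):=\sum_{i=1}^k\int_{K'}c(y)\big(\mu_i(y^+)-\mu_i(y^-)\big)\diff y.
\]
We show that $\Theta\le0$, with strict inequality for good pairs. Since $g=g^+$ on $\partial K$, integration over $(q,u)$ then gives $\int_{K'}c(y)(g(y^+)-g(y^-))\diff y<0$, so $g$ is not constant.

In the $i$th summand, replace $(y,B')$ by the affine map $T=y+B'(\,\cdot-p_i)$ of $\R^{d-1}$. For every $i$, the measure $\mathrm dy\diff B'$ becomes the same Lebesgue measure $\mathrm dT$ on affine maps. Discarding a null set, we consider only those $T$ with all $Tp_l\in\inte K'$. Put $c_l:=c(Tp_l)$ and $h_l:=h(Tp_l)$. Identify an affine function $a(z)=a_0+\xi\cdot z$ on $\R^{d-1}$ with $(a_0,\xi)\in\R^d$, and let
\[
P_T(s):=\{a:\ |a(p_l)-sc_l|\le h_l\text{ for all }l\}.
\]
Let $f_i^\pm$ be the $(d-1)$-volume of $P_T(1)\cap\{a(p_i)=c_i\pm h_i\}$ divided by $\|(1,p_i)\|$. This is the volume of the projection of that face on the $\xi$-coordinates. So \eqref{eq:fibre} gives
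\[
\Theta(q,u)=\int\sum_{i=1}^kc_i(f_i^+-f_i^-)\diff T.
\]
The $2k$ hyperplanes defining $P_T(1)$ are distinct. If some $f_i^\pm$ is positive, then $P_T(1)$ has a point on exactly one of them, and hence has interior points. So the integrand vanishes when $|P_T(1)|=0$. Otherwise it equals the derivative of $|P_T(s)|$ at $s=1$, because the first variation of the volume of a polytope is the sum of the facet areas times their normal velocities. By Lemma~\ref{lem:BM}, the integrand is therefore non-positive, and it is negative if $P_T(1)$ has interior points and no centre of symmetry. It remains to find, for a good pair, a non-empty open set of such $T$.

Relabel so that $p_1,\dots,p_{d+1}$ are vertices of $[p]$. They satisfy an affine dependence $\sum_{i\le d+1}\lambda_i(1,p_i)=0$, in which all $\lambda_i$ are non-zero by general position. For $i\le d+1$, choose an affine function $a_i$ with $a_i(p_i)=1$ and $|a_i(p_l)|<1$ for all $l\ne i$. Since $\inte K'$ is connected, it contains a point $y_*$ in no neighbourhood of which $c$ is affine. If $O$ is a small enough open ball about $y_*$ and all $Tp_l$ lie in $O$, then
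\[
|c_i-c_l|+h_i|a_i(p_l)|<h_l\qquad\text{for }i\le d+1,\ l\ne i.
\]
Then the functions $c_i\pm h_ia_i$ belong to $P_T(1)$, each with only one constraint active. Thus $P_T(1)$ has interior points, and the range of $a(p_i)$ over $a\in P_T(1)$ is exactly $[c_i-h_i,c_i+h_i]$. A centre of symmetry $a^*$ would satisfy $a^*(p_i)=c_i$ for $i\le d+1$, and hence
\begin{equation}\label{eq:dep}
\sum_{i=1}^{d+1}\lambda_i\,c(Tp_i)=0.
\end{equation}
By continuity, it suffices to find one $T$ with all $Tp_l\in O$ that violates \eqref{eq:dep}.

Suppose there is none. Let $O'$ be a smaller concentric open ball and $\tilde c$ a sufficiently fine mollification of $c$. Then $\tilde c$ satisfies \eqref{eq:dep} whenever all $Tp_l\in O'$. Take $Tz=y+\tau(\ell\cdot z)\eta$, where $y\in O'$ and $\ell,\eta\in\R^{d-1}$. Differentiating twice at $\tau=0$ gives
\[
\partial_\eta^2\tilde c(y)\sum_{i=1}^{d+1}\lambda_i(\ell\cdot p_i)^2=0.
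\]
The sum is non-zero for some $\ell$. Otherwise $\sum\lambda_if(p_i)$ would vanish for every polynomial $f$ of degree at most two, whereas by general position some product of two affine functions vanishes at $p_1,\dots,p_d$ and not at $p_{d+1}$. So $\tilde c$ is affine on $O'$. Letting the mollification shrink, $c$ is affine on $O'$, contrary to the choice of $y_*$.

\smallskip\noindent\emph{Case 2: $c$ is affine on $\inte K'$.}
We have $x_\delta=(0,c(0)-h(0)+\delta)$. In \eqref{eq:fibre} with $y=0$, the difference $c(y_l)-c(0)$ is a linear function of $p_l-p_i$ for almost every admissible $B'$, and it can be absorbed by translating $\xi$. So for $0\le\delta\le h(0)$,
\[
\mu_i(x_\delta)=\int_{\{B':\ y_l\in\inte K'\ \forall l\}}\big|P_{B'}\big(1-\delta/h(0)\big)\big|\diff B',
\]
where $P_{B'}(s):=\{\xi\in\R^{d-1}:|\xi\cdot(p_l-p_i)-sh(0)|\le h(y_l)\text{ for all }l\ne i\}$. Lemma~\ref{lem:BM} gives
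\begin{equation}\label{eq:inward}
\mu_i(x_\delta)\ge\mu_i(x_0)+\kappa_i\delta,
\end{equation}
with $\kappa_i=\kappa_i(q,u)\ge0$ independent of $\delta$. We claim that $\kappa_i>0$ if $(q,u)$ is good and $p_i$ is a vertex of $[p]$.

Translate so that $p_i=0$. The polytope
\[
P_0:=\{\xi:\ 0\le\xi\cdot p_l\le1\text{ for all }l\}
\]
has interior points, since $0$ is a vertex of $[p]$. Hence $P_{B'}(1)\to2h(0)P_0$ in the Hausdorff metric as $B'\to0$. A limit of centrally symmetric bodies is centrally symmetric, so by Lemma~\ref{lem:BM} it suffices to show that $P_0$ is not.

Suppose $P_0=\xi^*-P_0$. Then $\xi^*\in P_0$, and $\xi^*\cdot p_l\ge\xi\cdot p_l$ for all $\xi\in P_0$. In particular, $\xi^*\cdot p_l>0$ for $l\ne i$. Let $J:=\{j:\xi^*\cdot p_j=1\}$. Comparing the conditions $\xi\in P_0$ and $\xi^*-\xi\in P_0$ for small $\xi$ shows that
\[
\{\xi:\xi\cdot p_l\ge0\text{ for all }l\}=\{\xi:\xi\cdot p_j\ge0\text{ for all }j\in J\}.
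\]
By Farkas' lemma, each $p_l$ is a non-negative combination of the points $p_j$, $j\in J$. The coefficients sum to $\xi^*\cdot p_l\le1$. Therefore $[p]$ is the convex hull of $0$ and these points. They lie in a hyperplane of $\R^{d-1}$, so $\#J\le d-1$ by general position. Thus $[p]$ has at most $d$ vertices, which is impossible for a good pair. This proves the claim.

Summing and integrating \eqref{eq:inward}, we get $g^+(x_\delta)\ge g^+(x_0)+\kappa\delta$ with $\kappa>0$. On the other hand, $g^-(x_0)=0$, and \eqref{eq:cap} and \eqref{eq:ballcap} give $g^-(x_\delta)\le C\delta^{(d^2-1)/(2d)}$. This exponent exceeds one for $d\ge3$. So $g(x_\delta)>g(x_0)$ for small $\delta>0$.
\end{proof}

In the plane there are no good pairs. Instead, we show that a point near $x_0$ creates many more islands as a non-terminal point of a sliver than it destroys.

\begin{lemma}\label{lem:plane}
If $d=2$ and $\varphi$ is positive, then $g$ is not constant on $K$.
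\end{lemma}

\begin{proof}
The projection of $[q]$ on $u^\perp$ is an interval, of length $W=W(q,u)$ say. For $w\in[q]$, let $sW$ be the distance from the projection of $w$ to the nearer endpoint, so that $s=s(q,u,w)\in[0,\frac12]$. A matrix in $\mathcal L_u$ is determined by the image $z\in\R^2$ of the vector joining the two endpoints. With $\alpha_x$ as in \eqref{eq:alpha}, this gives
\begin{equation}\label{eq:mu2}
\mu_x(q,u,w)=W^{-2}\alpha_x(s).
\end{equation}
Hence $g^\pm(x)=\int\alpha_x\diff\beta^\pm$ for two non-negative measures $\beta^\pm$ on $[0,\frac12]$ that do not depend on $x$, and $\beta^-(\{0\})=0$. Both measures are finite, since $\int_K\alpha_x(s)\diff x=1$ for every $s$ and $g^\pm$ is bounded. We claim that
\begin{equation}\label{eq:beta}
\liminf_{s\downarrow0}\frac{\beta^+((0,s])}s>0,\qquad\lim_{s\downarrow0}\frac{\beta^-((0,s])}s=0.
\end{equation}

For the first claim, fix $q$ and an edge of $[q]$. If $u$ makes a small angle $\theta\ne0$ with this edge, one end of the edge projects to an endpoint of the interval. The other end projects at a distance of exact order $|\theta|$ from it. So for small $s$, the contribution of $q$ to $\beta^+((0,s])$ is at least a positive multiple of $s$, depending on $q$. Fatou's lemma gives the claim.

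For the second, $\beta^-((0,s])$ is the integral, against the finite measure $(k-2)W^{-2}\diff u\,\nu(\mathrm dq)$, of the fraction of the area of $[q]$ lying in the two extreme strips of width $sW$ parallel to $u$. Chords parallel to $u$ have length at most $2v(q)/W$, so this fraction is at most $4s$. For fixed $(q,u)$ it is $\mathcal O(s^2)$, unless $u$ is parallel to an edge. Dominated convergence completes the proof of \eqref{eq:beta}.

Put $K_\delta:=K-x_\delta$ and $a_\delta(s):=|K_\delta\cap(-s^{-1}K_\delta)|$ for $0<s\le\frac12$. Since $0\in K_\delta$, the function $a_\delta$ is non-increasing. From $\alpha_{x_\delta}(s)=|(1-s)^{-1}K_\delta\cap(-s^{-1}K_\delta)|$ we see that $a_\delta\le\alpha_{x_\delta}\le4a_\delta$. Half of the symmetric set $K_\delta\cap(-K_\delta)$ lies in $(K\cap\Gamma_\delta)-x_\delta$, so by \eqref{eq:ballcap},
\begin{equation}\label{eq:aupper}
a_\delta(s)\le s^{-2}|K_\delta\cap(-K_\delta)|\le Cs^{-2}\delta^{3/2}.
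\end{equation}
As $\alpha_x(0)=1$ for all $x\in K$, the case $\delta=0$ shows that $g(x_0)=\beta^+(\{0\})$.

Next, $K$ contains a disc of some radius $r$ about the origin. By convexity, $K_\delta$ contains the disc of radius $\delta r/R$, and so $-\delta^{-1}K_\delta$ contains the disc of radius $r/R$. This last disc and $K_\delta$ both contain $\lambda K_\delta$, where $\lambda:=\min\{1,r/(2R^2)\}$. Hence $a_\delta(\delta)\ge\lambda^2$ for small $\delta>0$.

By \eqref{eq:beta}, fix $\eps\in(0,\frac12)$ with $8\beta^-((0,s])\le\beta^+((0,s])$ for all $s\le\eps$. Since $a_\delta$ is non-increasing, integration over its level sets gives $8\int_{(0,\eps]}a_\delta\diff\beta^-\le\int_{(0,\eps]}a_\delta\diff\beta^+$. Therefore, for small $\delta\in(0,\eps]$,
\begin{align*}
g(x_\delta)-g(x_0)&\ge\int_{(0,1/2]}a_\delta\diff\beta^+-4\int_{(0,1/2]}a_\delta\diff\beta^-\\
&\ge\frac12\int_{(0,\eps]}a_\delta\diff\beta^+-4a_\delta(\eps)\,\beta^-\big((0,\tfrac12]\big)\\
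&\ge\frac{\lambda^2}2\beta^+((0,\delta])-C\eps^{-2}\delta^{3/2},
\end{align*}
where the last step uses \eqref{eq:aupper}. By \eqref{eq:beta}, this is positive for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MV}]
Only (b) remains. Lemma~\ref{lem:moments} below, which rests only on Lemmas~\ref{lem:int} and \ref{lem:diff}, verifies (A1) and (A2) with $L=Cn^{d-1}$ and $\omega(x,y)=\min\{n,\|x-y\|^{-1}\}$. Since $d\ge2$, we have $\E\,\omega(U_1,U_2)^2=\mathcal O(\log n)$. As $\bar D=n^{d-1}g_n$, Theorem~\ref{thm:stein}(a) yields
\[
\Var H_n=n^{2d-1}\Var g_n(U_1)+\mathcal O(n^{2d-2}\log n).
\]
By Lemma~\ref{lem:limit} and bounded convergence, $\Var g_n(U_1)\to\Var g(U_1)=\sigma^2$. If $\varphi$ is positive, the continuous function $g$ is not constant by Lemmas~\ref{lem:high} and \ref{lem:plane}, so $\sigma^2>0$.
\end{proof}

We finish the section by checking \eqref{eq:triangles}. For empty triangles, $\nu$ is a mass $1/3$ at $q=(0,e_1,e_2)$. The circle of directions splits into six arcs according to the order of the projected vertices. On each arc, $W^{-2}\diff u=\mathrm d\tau$, where $\tau\in(0,1)$ is the relative position of the middle vertex. The relative position $s\in[0,1]$ of the projection of a uniform point of $[q]$ has density $2\min\{s/\tau,(1-s)/(1-\tau)\}$. The integral of this over $\tau$ is $-2s\log s-2(1-s)\log(1-s)$. Using $\alpha_x(s)=\alpha_x(1-s)$, we get from \eqref{eq:g} and \eqref{eq:mu2} that
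\[
g(x)=4+2\int_0^1\alpha_x(s)\big(1+2s\log s+2(1-s)\log(1-s)\big)\diff s.
\]
Since $\int_K\alpha_x(s)\diff x=1$, the second term integrates to zero over $K$, and \eqref{eq:triangles} follows.

\section{Proof of Theorem~\ref{thm:CLT}}\label{sec:clt}

We verify the assumptions of Theorem~\ref{thm:stein}. Let $Y$ be $\{x\}$ or $\{x,y\}$, and write $D_Y$ for $D_x$ or $D_{x,y}$ accordingly. For a finite set $P$ disjoint from $Y$, let
\[
S_Y(P):=\#\{Z\subseteq P:\ Z\text{ is $b$-convex and }[Z\cup Y]\cap P=Z\}.
\]

\begin{lemma}\label{lem:diff}
We have $|D_YH(P)|\le4S_Y(P)$.
\end{lemma}

\begin{proof}
For $Y'\subseteq Y$ and $w\in Y$, put $\chi_w:=\one\{w\in Y'\}$. Splitting each island into its parts in $P$ and in $Y$ gives
\[
H(P\cup Y')=\sum_{Z\subseteq P}\sum_{V\subseteq Y}\varphi(Z\cup V)\,\one\{[Z\cup V]\cap P=Z\}\prod_{w\in V}\chi_w\prod_{w\in Y\setminus V}\big(1-\chi_w\one\{w\in[Z\cup V]\}\big).
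\]
This is a multilinear polynomial in $(\chi_w)_{w\in Y}$, and $D_YH(P)$ is the coefficient of $\prod_{w\in Y}\chi_w$. A pair $(Z,V)$ contributes at most one in absolute value. It contributes only if $Z\cup V$ is $b$-convex, $[Z\cup V]\cap P=Z$ and $Y\subseteq[Z\cup V]$. In that case $[Z\cup V]=[Z\cup Y]$, so $Z$ is counted by $S_Y(P)$. There are at most four sets $V$.
\end{proof}

\begin{lemma}\label{lem:moments}
For $n\ge7$, assumptions (A1) and (A2) hold with $L=Cn^{d-1}$, $\omega(x,y)=\min\{n,\|x-y\|^{-1}\}$ and $\Lambda=C$.
\end{lemma}

\begin{proof}
Assumption (A2) holds because $\|x\|^{-1}$ is locally integrable for $d\ge2$. Let $m$ and $A$ be as in (A1). The fourth power of $S:=S_Y(\X_m\cup A)$ is the number of quadruples $(Z_1,\dots,Z_4)$ of sets counted by $S$. To such a quadruple associate the disjoint sets
\[
N_j:=(Z_j\cap\X_m)\setminus(Z_1\cup\dots\cup Z_{j-1}),\qquad j=1,\dots,4,
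\]
and put $m_j:=\#N_j$ and $M:=m_1+\dots+m_4$. Every $Z_j$ is a subset of $A\cup N_1\cup\dots\cup N_4$. So at most $2^{4(M+2)}$ quadruples lead to the same $(N_1,\dots,N_4)$.

Each $N_j$ is $b$-convex. Also, $[N_j\cup Y]\subseteq[Z_j\cup Y]$ contains none of the $m-M$ random points outside $N_1\cup\dots\cup N_4$. For fixed indices of the points in $N_1,\dots,N_4$, and given their positions, this last event has probability at most
\[
\Big(1-\max_jv(N_j\cup Y)\Big)^{m-M}\le e^M\prod_{j=1}^4e^{-(m/4)\,v(N_j\cup Y)}.
\]
Here we used $v(N_j\cup Y)\le1$. The indices can be chosen in at most $\prod_jm^{m_j}/m_j!$ ways. The integral over the positions now factorizes, and we obtain
\[
\E S^4\le2^8\Big(\sum_{l\ge0}(64e)^l\,I_l(Y,m/4)\Big)^4.
\]
Apply Lemma~\ref{lem:int} with $\eps=1/(128e)$ and $t=m/4\in[1,n]$. It gives $\|S\|_4\le Cn^{d-1}$ if $Y=\{x\}$, and $\|S\|_4\le Cn^{d-2}\omega(x,y)$ if $Y=\{x,y\}$. Lemma~\ref{lem:diff} completes the proof.
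\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
By Theorem~\ref{thm:MV}(b), we have $\sigma^2>0$ and $s_n^2=\Var H_n\ge\sigma^2n^{2d-1}/2$ for all large $n$. By Lemma~\ref{lem:moments}, the bound in Theorem~\ref{thm:stein}(b) is then at most
\[
C\Big(\frac{n^{2d-2}\sqrt n}{n^{2d-1}}+\frac{n^{3d-3}\,n}{n^{3d-3/2}}\Big)=\frac{2C}{\sqrt n}.\qedhere
\]
\end{proof}

\end{document}
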